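\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\GG}{\mathbb{G}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\spe}{\mathrm{sp}}
\newcommand{\ori}{\mathrm{or}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\DeclareMathOperator{\CCyc}{CC}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\supp}{supp}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{\sc Remark}
\newtheorem{example}[theorem]{\sc Example}

\title{Isotopy lemmas for singular Legendrians and Lagrangians,
and real nearby cycles}
\author{Claude}
\date{Autonomous unpublished manuscript}

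\begin{document}
\maketitle

\begin{abstract}
For a subanalytic family of compact Legendrian sets with arbitrary
singularities in a real analytic contact manifold, we prove a contact
version of the isotopy lemmas of Thom and Mostowski. Along the strata of
a finite stratification of the parameter space, the family is trivialized
by ambient homeomorphisms which are bi-Lipschitz for the
Carnot--Carath\'eodory metric and are smooth contactomorphisms on the
complements. In particular, semialgebraic Legendrians of bounded
complexity have only finitely many contact types in this sense. For a
one-parameter degeneration, we show that the trivializations converge to
a contact collapse map, and that the limit formula for the characteristic
cycles of real nearby cycle sheaves is a push-forward by this map. We also
prove an isotopy lemma for exact families of singular Lagrangians, in
which bi-Lipschitz regularity is impossible.
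\end{abstract}

\section{Introduction}

Micro-supports and characteristic cycles attach singular conic Lagrangian
sets to constructible sheaves, and much of microlocal sheaf theory concerns
the way in which these sets move in families. At the level of cycles this
is well understood. Building on Kashiwara--Schapira \cite{KS90} and
Schmid--Vilonen \cite{SV96}, Fernandes, Kudomi and Takeuchi \cite{FKT26}
introduced relative characteristic cycles and proved the formula
\begin{equation}\label{eq-FKT}
\CCyc(\psi^{\RR}(F))=\lim_{t\to+0}\CCyc(F_t)
\end{equation}
for real nearby cycle sheaves. At the level of contact geometry much less
is known. A smooth family of compact Legendrian submanifolds is induced by
an ambient contact isotopy, and it is through such isotopies that one
transports sheaves (Guillermou--Kashiwara--Schapira \cite{GKS12}). For
singular Legendrians this fails even at generic parameters, because their
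smooth classification has moduli. The theories of Thom--Mather and Verdier
\cite{Ver76}, and their Lipschitz refinements by Mostowski \cite{Mos85},
Parusi\'nski \cite{Par94} and Valette \cite{Val05}, remove the moduli, but
their trivializations ignore the contact structure.

For this reason, earlier work assumes either special singularities or
additional data. Nadler \cite{Nad15} deformed Legendrian singularities to
arboreal ones, whose stability was proved in \cite{AEN23}. Zimhony
\cite{Zim26} treated Lagrangians with conical singularities. Zhou
\cite{Zho18} proved the invariance of sheaf categories for uniformly
displaceable families equipped with an isotopy of convex neighborhoods or
of Weinstein thickenings. Ganatra, Pardon and Shende
\cite[Theorem 1.4]{GPS24} proved the invariance of partially wrapped Fukaya
categories under the hypothesis that the complements of the stops form a
trivial family of contact manifolds.

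In this paper we prove a contact isotopy lemma for all subanalytic families.
In particular, the last hypothesis always holds along the strata of a
stratification. Let $V$ be a real analytic manifold with a real analytic
contact form $\alpha$, and let $\Lambda,\Lambda'\subset V$ be compact. By a
\emph{Lipschitz contact equivalence} $(V,\Lambda)\to(V,\Lambda')$ we mean a
homeomorphism of $V$ which is locally bi-Lipschitz for the
Carnot--Carath\'eodory metric, maps $\Lambda$ onto $\Lambda'$, and
restricts to a $C^\infty$ contactomorphism
$V\setminus\Lambda\to V\setminus\Lambda'$.

\begin{theorem}[see Theorem \ref{thm-main}]\label{thm-A}
Let $\Lambda\subset V\times\RR^k$ be a relatively compact subanalytic set
whose fibers $\Lambda_t\subset V$ are compact and isotropic. Then $\RR^k$
has a finite partition into connected subanalytic submanifolds, along each
of which the pairs $(V,\Lambda_t)$ are locally trivialized by Lipschitz
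contact equivalences.
\end{theorem}

It follows that the compact semialgebraic isotropic subsets of the standard
contact space of bounded complexity fall into finitely many equivalence
classes (Corollary \ref{cor-finite}). Moreover, a single subanalytic
Legendrian is homogeneous, in the contact sense, along the strata of a
stratification (Corollary \ref{cor-homog}).

The difficulty is that the contact Hamiltonian of the desired isotopy is
prescribed on $\Lambda_t$, so that its values on different sheets must be
compatible when the sheets are highly tangent. We measure the distance
between sheets by an infimal convolution of the action function, and then
take a Lipschitz stratification of the graph of these convolutions.
Differentiating at a minimizer gives exactly the compatibility condition of
Whitney's extension theorem on the Heisenberg group.

Next we control the trivialization as the family degenerates. This gives a
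contact counterpart of the specialization maps obtained from
gradient-Hamiltonian flows in K\"ahler geometry (see e.g. \cite{HK15}).

\begin{theorem}[see Theorem \ref{thm-collapse} and Corollary \ref{cor-CC}]
Let $\Lambda_t$ $(t>0)$ be a family as above with $k=1$, and let $\Lambda_0$
be its limit as $t\to+0$. For small $a>0$, suitable Lipschitz contact
equivalences $(V,\Lambda_a)\to(V,\Lambda_t)$ converge uniformly as
$t\to+0$ to a map $\spe_a\colon V\to V$. This map sends $\Lambda_a$ onto
$\Lambda_0$ and is a contactomorphism over $V\setminus\Lambda_0$. In the
situation of \eqref{eq-FKT}, with $F$ compactly supported, the cycles cut
out on the cosphere bundle satisfy
\begin{equation}
\CCyc^\infty(\psi^{\RR}(F))=(\spe_a)_*\CCyc^\infty(F_a).
\end{equation}
\end{theorem}

Finally, in Section \ref{sec-symp} we turn to symplectic manifolds. Here the
bi-Lipschitz statement is false already for three arcs in the plane
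(Example \ref{ex-moduli}). We replace it by a two-point version of the
strict Thom condition and obtain the following result.

\begin{theorem}[see Theorem \ref{thm-symp}]
Away from finitely many parameters, a compact exact subanalytic
one-parameter family of isotropic subsets of a real analytic symplectic
manifold is induced by an isotopy of Hamiltonian homeomorphisms which are
smooth symplectomorphisms on the complements.
\end{theorem}

\section{Preliminary definitions and results}

In this section we fix the notation and collect the tools used later. We
write $f\lesssim g$ if $f\le Cg$ for a constant $C$ independent of the points
considered, and $f\asymp g$ if $f\lesssim g\lesssim f$. The points range
over a fixed compact set. So do the parameters, unless we say otherwise.

\subsection{Subanalytic families and Lipschitz stratifications}

We call a set \emph{definable} if it is globally subanalytic. This includes
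all bounded subanalytic subsets of $\RR^m$. We use freely definable choice,
the monotonicity theorem, Puiseux expansions, Hardt's triviality theorem and
the decomposition of definable sets into analytic submanifolds (see
\cite{DM96}). We also need two metric results.

\begin{theorem}[{Kurdyka--Parusi\'nski \cite[Section 1]{KP06}}]\label{thm-KP}
A definable set $E\subset\RR^m\times\RR^k$ is a finite union of definable
sets $E^j$ with the following property. For some constant $C$ and all $j$
and $t$, any two points $x,y\in E^j_t$ are joined by a path in $E^j_t$ of
length at most $C|x-y|$.
\end{theorem}

\begin{theorem}[{Parusi\'nski \cite[Section 1]{Par94}}]\label{thm-Par}
A compact subanalytic set $B\subset\RR^m$ has a finite subanalytic
stratification, compatible with finitely many given subanalytic subsets,
with the following property. Every Lipschitz vector field on a skeleton
which is tangent to the strata extends to a Lipschitz vector field on $B$
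which is tangent to the strata.
\end{theorem}

We shall apply Theorem \ref{thm-Par} in the following form. Controlling the
size of functions by trivializing their graphs is a known device (cf.
Ruas--Valette \cite{RV11}). Let $T\subset\RR^k$ be a definable submanifold.
Let $\Gamma\subset\RR^N_x\times T\times\RR^J_u$ be a bounded definable set
with compact fibers over $T$. Given a partition of $\Gamma$ into strata, we
call a vector field $w$ along an open subset of $\Gamma$ \emph{admissible}
if it is locally Lipschitz, is tangent to the strata, and satisfies locally
\begin{equation}\label{eq-adm}
|du_j(w)|\lesssim|u_j|\qquad(1\le j\le J).
\end{equation}

\begin{lemma}\label{lem-lift}
There exist a finite partition of $\Gamma$ into connected definable
submanifolds, compatible with finitely many given definable subsets, and a
definable dense open set $T^\circ\subset T$, with the following properties.
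\begin{enumerate}
\item[\rm(i)] The part $\Gamma^\circ$ of $\Gamma$ over $T^\circ$ is proper
over $T^\circ$, and each stratum is submersive over $T^\circ$. In
particular $\Gamma^\circ\to T^\circ$ is open.
\item[\rm(ii)] Every smooth compactly supported vector field on a stratum
extends to an admissible field on $\Gamma$.
\item[\rm(iii)] Every smooth vector field $\eta$ on an open subset of
$T^\circ$ has an admissible lift. Near a point $p$ of a stratum $S$, there
is an admissible lift whose value at $p$ is any given lift of $\eta$ in
$T_pS$.
\item[\rm(iv)] An admissible lift of $\eta$ has a unique flow. It is defined
as long as the flow of $\eta$ is, and it preserves the strata.
\end{enumerate}
\end{lemma}

\begin{proof}
Apply Theorem \ref{thm-Par} to a large closed ball $B$ centered at the
origin, and to $\Gamma$, the given subsets and the hyperplanes $\{u_j=0\}$.
Hardt's and Sard's theorems give (i).

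A field as in (ii), extended by zero, is Lipschitz on the corresponding
skeleton. Hence it extends to a Lipschitz field $w$ on $B$ tangent to the
strata. The function $du_j(w)$ is Lipschitz and vanishes on
$B\cap\{u_j=0\}$, which gives \eqref{eq-adm}.

For (iii), use (ii) to choose admissible fields $w_0,\dots,w_l$ such that
$w_0(p)$ is the given vector and $w_1(p),\dots,w_l(p)$ project to a basis
of the tangent space of $T$. Near $p$ in $\Gamma$ there are unique Lipschitz
functions $c_i$ such that $w_0+\sum c_iw_i$ lifts $\eta$, and they vanish
at $p$. These local lifts can be glued by a smooth partition of unity.

In (iv), trajectories exist locally inside each stratum, and they are unique
in $\Gamma$ by Gronwall's lemma. Over a compact piece of an orbit of $\eta$,
a trajectory in a stratum $S$ has a limit point in $\Gamma^\circ$ by (i). By
uniqueness it coincides with the trajectory through that point. So the limit
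point lies in $S$ and the trajectory can be continued.
\end{proof}

\subsection{Contact manifolds and their Carnot--Carath\'eodory metrics}

Let $\dim V=2n+1$. By Grauert's theorem we regard $V$ as a closed analytic
submanifold of $\RR^N$. Define the analytic map $a\colon V\to\RR^N$ by
$a(x)\in T_xV$ and $\alpha_x=\la a(x),\cdot\ra$, and set
\begin{equation}
A(x,y)=\la a(y),x-y\ra,\qquad
\rho(x,y)=\bigl(A(x,y)^2+|x-y|^4\bigr)^{1/4}.
\end{equation}
We call $A$ the action function. It satisfies
\begin{equation}\label{eq-cocycle}
A(x,y)=A(x,y')+A(y',y)-\la a(y')-a(y),x-y'\ra.
\end{equation}

A subanalytic set $\Lambda\subset V$ is \emph{isotropic} if $\alpha$
vanishes on its regular part. Then $\alpha$ vanishes on every stratum of a
subanalytic stratification of $\Lambda$ (see \cite[Section 8.3]{KS90}). A
Lipschitz path $\gamma\colon[0,1]\to\Lambda$ is at almost every time tangent
to the stratum in which it lies. Hence $\alpha(\gamma')=0$ almost
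everywhere, and
\begin{equation}\label{eq-path}
A(\gamma(1),\gamma(0))=
\int_0^1\la a(\gamma(0))-a(\gamma(\sigma)),\gamma'(\sigma)\ra\,d\sigma.
\end{equation}

For a smooth function $H$, let $Z_H$ be the contact vector field with
$\alpha(Z_H)=H$. For a smooth function $\chi$ and an arbitrary vector field
$Z$ we set
\begin{equation}
\chi*Z=\chi Z+\alpha(Z)(Z_\chi-\chi Z_1).
\end{equation}
This operation is bilinear. It satisfies $1*Z=Z$,
$\alpha(\chi*Z)=\chi\alpha(Z)$ and $\chi*Z_H=Z_{\chi H}$.

Let $\omega_0$ be the standard symplectic form of $\RR^{2n}$. The Heisenberg
group $\HH^n$ consists of the pairs $x=(\bar x,z)\in\RR^{2n}\times\RR$ with
the product
\[
(\bar x,z)(\bar x',z')=
\bigl(\bar x+\bar x',\,z+z'+\tfrac12\omega_0(\bar x,\bar x')\bigr).
\]
It carries the left invariant contact form
$dz-\frac12\omega_0(\bar x,d\bar x)$ and the dilations
$(\bar x,z)\mapsto(r\bar x,r^2z)$. It also carries the left invariant
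Kor\'anyi distance $d$, defined by $d(x,0)=(|\bar x|^4+16z^2)^{1/4}$.

Darboux charts identify $(V,\alpha)$ locally with $\HH^n$. In such a chart,
$A(x,y)$ and the last coordinate of $y^{-1}x$ both vanish at $x=y$, and both
have differential $\alpha_y$ in $x$ there. So they differ by $O(|x-y|^2)$,
and $\rho\asymp d$. Thus $\rho$ is locally equivalent to the
Carnot--Carath\'eodory distance of $V$.

We denote by $\nabla$ the left invariant horizontal gradient on $\HH^n$. By
an \emph{affine function} we mean an affine function of $\bar x$. The vector
$Z_H(x)$ determines and is determined by $(H(x),\nabla H(x))$, and
$|Z_H|\asymp|H|+|\nabla H|$ on bounded sets. In particular, each tangent
vector at $x$ equals $Z_P(x)$ for a unique affine function $P$. We say that
$P$ \emph{represents} this vector.

\subsection{Whitney extensions depending on parameters}

Let $\GG$ be either $\HH^n$ or the Euclidean space $\RR^{2n}$. Let
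$\sigma_{x,r}$ be the dilation by $r$ followed by the left translation by
$x$. For a function $G$ on the ball $B(x,r)$, let $\|G\|_{x,r}$ be the
$C^2$-norm of $G\circ\sigma_{x,r}$ on the unit ball. For affine functions we
have
\begin{equation}\label{eq-affine}
\|Q\|_{x,r}\asymp|Q(x)|+r|\nabla Q|.
\end{equation}
The next lemma is Whitney's construction (see \cite{FSS01} and \cite{VP06}
for $\HH^n$), arranged so as to be smooth in the parameter. Its proof is
given in Appendix \ref{app-W}.

\begin{lemma}\label{lem-W}
Let $U\subset\GG$ be a bounded open set and $T$ a manifold. Let
$E\subset U\times T$ be a closed subset whose projection to $T$ is an open
map. Let $P_{y,t}$ be affine functions depending continuously on
$(y,t)\in E$, and let $\mu>0$ be a continuous function on $T$. Put
\[
\delta=\delta(x,t)=d(x,E_t),\qquad
W=\{(x,t)\mid 10\,\delta(x,t)<d(x,\GG\setminus U)\}.
\]
Then $W$ is an open neighborhood of $E$, and there is a $C^\infty$ function
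$H$ on an open subset of $(U\times T)\setminus E$ with the following
property. For $(x,t)\in W\setminus E$, the function $H_t=H(\cdot,t)$ is
defined on $B(x,\delta/2)$. If $y\in E_t$ is a point nearest to $x$, then
\begin{equation}\label{eq-W}
\|H_t-P_{y,t}\|_{x,\delta/2}\le C\Bigl(
\sup_{y'\in E_t\cap B(x,22\delta)}\|P_{y',t}-P_{y,t}\|_{x,\delta}
+\mu(t)\delta^2\Bigr),
\end{equation}
where $C$ depends only on $n$.
\end{lemma}

\section{Regular vector fields and their flows}

In this section we give a condition under which a velocity field along an
arbitrary compact set extends to an ambient contact flow. The resulting
flows are of the type introduced by Kor\'anyi and Reimann \cite{KR95}.

\begin{definition}
Let $E\subset V$ be relatively compact, and let $v(x)\in T_xV$ $(x\in E)$ be
a vector field along $E$. We set
\[
\dot A_v(x,y)=dA_{(x,y)}(v(x),v(y))
=\la da_y(v(y)),x-y\ra+\la a(y),v(x)-v(y)\ra.
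\]
We say that $v$ is \emph{regular} if there is a constant $K$ such that for
all $x,y\in E$
\begin{equation}
|v(x)|\le K,\qquad |v(x)-v(y)|\le K\rho(x,y),\qquad
|\dot A_v(x,y)|\le K\rho(x,y)^2.
\end{equation}
A field on $V$ is regular if it is regular along every compact set. For
fields depending on a parameter, we require $K$ to be locally bounded in the
parameter.
\end{definition}

For a bounded field it suffices to check these conditions for nearby $x$
and $y$.

\begin{lemma}\label{lem-compare}
Let $Y_y$ $(y\in E)$ be smooth contact vector fields on a neighborhood of
$\overline E$, bounded in $C^2$, such that $Y_y(y)=v(y)$. Then $v$ is
regular if and only if for $x,y\in E$
\begin{equation}\label{eq-compare}
|v(x)-Y_y(x)|\lesssim\rho(x,y),\qquad
|\alpha(v(x)-Y_y(x))|\lesssim\rho(x,y)^2.
\end{equation}
\end{lemma}

\begin{proof}
Let $Y$ be a smooth contact field, with $\mathcal L_Y\alpha=g\alpha$. The
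function $x\mapsto\dot A_Y(x,y)$ vanishes at $y$ and has differential
$(\mathcal L_Y\alpha)_y$ there. Hence $\dot A_Y=g(y)A+O(|x-y|^2)$, and the
fields $Y_y$ are uniformly regular. The assertion now follows from
\begin{align*}
\dot A_v(x,y)-\dot A_{Y_y}(x,y)&=\la a(y),v(x)-Y_y(x)\ra\\
&=\alpha(v(x)-Y_y(x))+O\bigl(|x-y|\,|v(x)-Y_y(x)|\bigr).\qedhere
\end{align*}
\end{proof}

Such fields $Y_y$ exist for every bounded $v$, because finitely many smooth
contact fields span the tangent spaces along $\overline E$. Comparing with
the fields $\chi*Y_y$, we see that $\chi*v$ is regular whenever $v$ is. In a
Darboux chart we may take $Y_y=Z_{P_y}$, where $P_y$ represents $v(y)$. Then
\eqref{eq-compare} becomes
\begin{equation}\label{eq-chart}
\|P_x-P_y\|_{x,d(x,y)}\lesssim d(x,y)^2.
\end{equation}

\begin{lemma}\label{lem-flow}
Let $Z(x,t)$ be a continuous, regular, time dependent vector field on $V$,
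supported in a fixed compact set. Then it has a unique flow, which consists
of locally bi-Lipschitz homeomorphisms for the Carnot--Carath\'eodory
metric.
\end{lemma}

\begin{proof}
Integral curves exist by Peano's theorem. Along any two of them
\[
\Bigl|\frac{d}{dt}\rho^4\Bigr|\le
2|A|\,|\dot A_Z|+4|x-y|^3|Z(x,t)-Z(y,t)|\lesssim\rho^4.
\]
Gronwall's lemma gives both assertions.
\end{proof}

\begin{proposition}\label{prop-ext}
Let $V_0\subset V$ be compact and $T$ a manifold. Let
$E\subset V_0\times T$ be a closed subset whose projection to $T$ is an open
map. Let $v(x,t)\in T_xV$ be continuous on $E$ and regular along the fibers
$E_t$. Let $m>0$ and $0<r\le1$ be continuous functions on $T$ such that
\begin{equation}\label{eq-m}
|v(x,t)|\le m(t),\qquad
|\alpha(v(x,t))-\alpha(v(y,t))|\le m(t)\rho(x,y)
\end{equation}
for $x,y\in E_t$. Then $v$ extends to a continuous regular field $Z(x,t)$ on
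$V\times T$ with the following properties.
\begin{enumerate}
\item[\rm(i)] Outside $E$, it is smooth in $(x,t)$ and is a contact field
for each $t$.
\item[\rm(ii)] It vanishes where the Euclidean distance $\dist(x,E_t)$ is at
least $r(t)$.
\item[\rm(iii)] We have $|Z(x,t)|\le Cm(t)/r(t)$, where $C$ depends only on
$V_0$.
\end{enumerate}
\end{proposition}

Note that by regularity a function $m$ satisfying \eqref{eq-m} always
exists.

\begin{proof}
First we work in a Darboux chart $U$ which is relatively compact in a larger
one. Apply Lemma \ref{lem-W} to the affine functions representing $v$, with
$\mu=\min(1,m)$. Define $Z^U$ to be $Z_{H_t}$ on $W\setminus E$ and $v$ on
$E\cap W$. We omit $t$ from the notation and let $P_x$ represent $Z^U(x)$.

Let $x\in W_t\setminus E_t$, and let $y\in E_t$ be a point nearest to $x$.
By \eqref{eq-chart}, the right hand side of \eqref{eq-W} is at most
$K\delta^2$, with $K$ locally bounded in $t$. By \eqref{eq-affine} and
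\eqref{eq-m} it is also at most $Cm\delta$, with $C$ independent of $t$.
Therefore
\begin{equation}\label{eq-near}
\|P_x-P_y\|_{x,\delta}\lesssim\|H_t-P_y\|_{x,\delta/2}
\le\min(K\delta^2,Cm\delta).
\end{equation}
The first bound shows that $Z^U$ is continuous at the points of $E$. The
second gives $|Z^U|\le C'm$, with $C'$ independent of $t$.

Let us check \eqref{eq-chart} for two points $x,x'\in W_t$ at distance $s$.
If $s<\delta(x)/4$, it follows from Taylor's formula for
$(H_t-P_y)\circ\sigma_{x,\delta/2}$ and from \eqref{eq-near}. The case
$s<\delta(x')/4$ is symmetric. Otherwise, take points $y,y'\in E_t$ nearest
to $x,x'$. The four points are at mutual distance at most $9s$. By
\eqref{eq-affine}, \eqref{eq-near} and the regularity of $v$, each of
$P_x-P_y$, $P_y-P_{y'}$ and $P_{y'}-P_{x'}$ has norm
$\|\cdot\|_{x,s}\lesssim s^2$. Thus $Z^U$ is regular.

Now choose finitely many such charts $U_i$, and functions
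$\chi_i\in C_c^\infty(U_i)$ with $\sum\chi_i=1$ near $V_0$. For some
$r_0\in(0,1]$ independent of $t$, the field $Z'=\sum\chi_i*Z^{U_i}$ is
defined on $\{\dist(x,E_t)\le r_0\}$. It is regular, satisfies (i), and
equals $v$ on $E$.

Choose a smooth function $\chi(x,t)\in[0,1]$ which equals $1$ near $E$, is
supported in $\{\dist(x,E_t)<r_0r(t)\}$, and satisfies
$|d_x\chi|\le C/r(t)$. Since $E_t$ varies continuously in the Hausdorff
metric, such a function can be chosen independent of $t$ locally on $T$, and
these choices can be glued by a partition of unity on $T$. Then
$Z=\chi(\cdot,t)*Z'$ has the required properties.
\end{proof}

\section{Legendrian families and their contact trivializations}
\label{sec-main}

In this section we prove Theorem \ref{thm-A}. Let
$\Lambda\subset V\times\RR^k$ be a relatively compact subanalytic set with
compact isotropic fibers. Decompose it by Theorem \ref{thm-KP}, and let
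$\Lambda^1,\dots,\Lambda^J$ be the fiberwise closures of the pieces. By
\eqref{eq-path} and continuity we have, uniformly in $t$,
\begin{equation}\label{eq-quad}
|A(y',y)|\lesssim|y-y'|^2\qquad(y,y'\in\Lambda^j_t).
\end{equation}
No such bound holds for points of different pieces. To treat them, we fix a
constant $\kappa>0$ and set, for $(x,t)\in\Lambda$,
\begin{equation}\label{eq-f}
f_j(x,t)=\min_{y\in\Lambda^j_t}\bigl(A(x,y)+\kappa|x-y|^2\bigr).
\end{equation}
We put $f_j(x,t)=0$ if $\Lambda^j_t$ is empty. The functions $f_j$ are
bounded and definable. They are Lipschitz in $x$, uniformly in $t$, because
they are minima of uniformly Lipschitz functions.

\begin{lemma}\label{lem-min}
For a suitable $\kappa$ the following holds. Let $x\in\Lambda_t$, and let
$y^*$ be a minimizer in \eqref{eq-f}. Then for every $y\in\Lambda^j_t$
\[
|x-y^*|^2\le3|x-y|^2,\qquad |f_j(x,t)|\lesssim\rho(x,y)^2.
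\]
\end{lemma}

\begin{proof}
By \eqref{eq-cocycle} and \eqref{eq-quad} there is a constant $C_1>0$,
independent of $\kappa$, such that
\[
|A(x,y)-A(x,y^*)|\le C_1\bigl(|x-y|^2+|x-y^*|^2\bigr).
\]
Take $\kappa=2C_1$. The minimality of $y^*$ gives
\[
2|x-y^*|^2\le2|x-y|^2+|x-y|^2+|x-y^*|^2,
\]
which is the first inequality. It follows that
$|f_j(x,t)|\lesssim|A(x,y)|+|x-y|^2$, which is the second.
\end{proof}

We fix this $\kappa$. For a definable submanifold $T\subset\RR^k$, let
\[
\Gamma=\{(x,t,f_1(x,t),\dots,f_J(x,t))\mid t\in T,\ x\in\Lambda_t\}.
\]
Apply Lemma \ref{lem-lift} to $\Gamma$ and to its parts lying over the sets
$\Lambda^j$. Let $\Lambda^\circ$ be the part of $\Lambda$ over $T^\circ$. By
Lemma \ref{lem-lift} (i), the projection $\Gamma^\circ\to\Lambda^\circ$ is a
homeomorphism, $\Lambda^\circ$ is closed in $V\times T^\circ$, and
$\Lambda^\circ\to T^\circ$ is open. The following estimate is the key point
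of this paper.

\begin{proposition}\label{prop-key}
Let $w$ be an admissible lift of a smooth vector field on an open subset of
$T^\circ$. Then its $V$-component $v(x,t)$ is continuous and is regular
along the fibers $\Lambda_t$.
\end{proposition}

\begin{proof}
Continuity follows from $\Gamma^\circ\simeq\Lambda^\circ$. Since $w$ is
locally Lipschitz and the functions $f_j(\cdot,t)$ are Lipschitz, we have
\begin{equation}\label{eq-lip}
|v(x,t)-v(y,t)|\lesssim|x-y|.
\end{equation}
It remains to bound $\dot A_v(x,y)$ for $x\in\Lambda_t$ and
$y\in\Lambda^j_t$. Let $\phi_s\colon\Lambda_t\to\Lambda_{t(s)}$ be induced
by the flow of $w$. It maps $\Lambda^j_t$ to $\Lambda^j_{t(s)}$.

First we show that
\begin{equation}\label{eq-same}
|\dot A_v(y',y)|\lesssim|y-y'|^2\qquad(y,y'\in\Lambda^j_t).
\end{equation}
By continuity we may assume that $y$ and $y'$ are joined by a Lipschitz path
$\gamma$ in $\Lambda_t$ of length $\ell\lesssim|y-y'|$. By \eqref{eq-lip}
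and Gronwall's lemma, the maps $\phi_s$ are uniformly Lipschitz for small
$s$. Integrating $v\circ\phi_s$ and $da(v)\circ\phi_s$ in $s$, we see that
$\phi_s-\id$ and $a\circ\phi_s-a$ have Lipschitz constants $O(|s|)$ on
$\Lambda_t$. The path $\phi_s\circ\gamma$ lies in the isotropic set
$\Lambda_{t(s)}$, so \eqref{eq-path} applies to it as well as to $\gamma$.
Comparing the two integrals, we obtain
\[
|A(\phi_s(y'),\phi_s(y))-A(y',y)|\lesssim|s|\,\ell^2.
\]
This proves \eqref{eq-same}.

Next let $y^*$ be a minimizer for $f_j(x,t)$, and consider the function
\[
s\longmapsto A(\phi_s(x),\phi_s(y^*))+\kappa|\phi_s(x)-\phi_s(y^*)|^2
-f_j(\phi_s(x),t(s)).
\]
It is of class $C^1$, because its last term is the coordinate $u_j$ along a
trajectory of $w$. It is non-negative by \eqref{eq-f}, and it vanishes at
$s=0$. So its derivative at $s=0$ is zero. By \eqref{eq-adm},
\eqref{eq-lip} and Lemma \ref{lem-min}, this gives
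\begin{equation}\label{eq-star}
|\dot A_v(x,y^*)|\lesssim|f_j(x,t)|+|x-y^*|^2\lesssim\rho(x,y)^2.
\end{equation}

Finally, differentiate \eqref{eq-cocycle}, with $y'=y^*$, along the flow.
By \eqref{eq-lip} we get
\[
|\dot A_v(x,y)|\lesssim
|\dot A_v(x,y^*)|+|\dot A_v(y^*,y)|+|y^*-y|\,|x-y^*|.
\]
By Lemma \ref{lem-min} both $|x-y^*|$ and $|y^*-y|$ are $O(|x-y|)$. Hence
\eqref{eq-same} and \eqref{eq-star} show that the right hand side is
$O(\rho(x,y)^2)$.
\end{proof}

\begin{theorem}\label{thm-main}
There is a finite partition of $\RR^k$ into connected subanalytic
submanifolds $T$ with the following property. Each $t_0\in T$ has a
neighborhood $T'$ in $T$ and a homeomorphism
$(x,t)\mapsto(\varphi_t(x),t)$ of $V\times T'$ such that:
\begin{enumerate}
\item[\rm(i)] $\varphi_{t_0}=\id$, and all $\varphi_t$ are the identity
outside a fixed compact set;
\item[\rm(ii)] each $\varphi_t$ is a Lipschitz contact equivalence
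$(V,\Lambda_{t_0})\to(V,\Lambda_t)$;
\item[\rm(iii)] $\varphi_t(x)$ is smooth in $(x,t)$ on
$(V\setminus\Lambda_{t_0})\times T'$.
\end{enumerate}
\end{theorem}

\begin{proof}
Let $T\subset\RR^k$ be any definable submanifold, and let $T^\circ$ be as
above. Since $\dim(T\setminus T^\circ)<\dim T$, by induction on the
dimension it suffices to trivialize the family near each $t_0\in T^\circ$.

Take coordinates $t_1,\dots,t_l$ centered at $t_0$ on a cube
$T'\subset T^\circ$, and admissible lifts of the fields
$\partial/\partial t_i$. By Propositions \ref{prop-key} and \ref{prop-ext},
their $V$-components extend to continuous regular fields $Z^i$ on
$V\times T'$. These are smooth contact fields outside $\Lambda$, and they
are supported over a fixed compact subset of $V$.

By Lemma \ref{lem-flow} the fields $Z^i+\partial/\partial t_i$ have unique
integral curves, and hence continuous flows. These flows are locally
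bi-Lipschitz on the fibers. The trajectories of the admissible lifts project
to integral curves lying in $\Lambda$. So by uniqueness the flows preserve
$\Lambda$ and its complement. On the complement they are smooth and induce
contactomorphisms between the fibers. We define $\varphi_t$ by following the
$l$ flows successively for the times $t_1,\dots,t_l$.
\end{proof}

\begin{corollary}\label{cor-finite}
Fix $n$ and $D$. Up to Lipschitz contact equivalence, there are only
finitely many compact isotropic semialgebraic subsets of $\HH^n$ described
by at most $D$ polynomials of degree at most $D$. In particular, their
complements form finitely many contactomorphism classes.
\end{corollary}

\begin{proof}
Dilations are Lipschitz contact equivalences and preserve the degrees. So it
suffices to consider subsets of the unit ball. We may also scale the
polynomials so that their coefficients lie in $[-1,1]$. There are finitely
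many Boolean combinations of sign conditions. For each of them, the
coefficients which define a compact isotropic subset of the unit ball form a
semialgebraic set, by the Tarski--Seidenberg theorem. Apply Theorem
\ref{thm-main} to the resulting families.
\end{proof}

\begin{corollary}\label{cor-homog}
A compact subanalytic isotropic set $\Lambda\subset V$ has a finite
partition into subanalytic submanifolds with the following property. Any
point can be sent to any other point of the same submanifold by a Lipschitz
contact equivalence $(V,\Lambda)\to(V,\Lambda)$.
\end{corollary}

\begin{proof}
Take $T$ to be a point. The projection $\Gamma\to\Lambda$ is then
bi-Lipschitz, so it maps the strata to submanifolds. The flows of smooth
compactly supported fields act transitively on each stratum. By Lemma
\ref{lem-lift} (ii), Propositions \ref{prop-key} and \ref{prop-ext}, and
Lemma \ref{lem-flow}, they extend to Lipschitz contact equivalences.
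\end{proof}

Recall that by \cite[Theorem 1.4]{GPS24}, a closed family of stops over
$[0,1]$ whose complements form a trivial family of contact manifolds has
quasi-equivalent partially wrapped Fukaya categories at its two ends. We
thus obtain the following consequence of Theorem \ref{thm-main}.

\begin{corollary}
Assume that $V$ is the ideal boundary of a Liouville manifold $M$. Then the
quasi-equivalence class of $\mathcal W(M,\Lambda_t)$ is constant along each
submanifold $T$ of Theorem \ref{thm-main}.
\end{corollary}

\begin{example}
(i) The maps $\varphi_t$ cannot be taken to be $C^1$ diffeomorphisms. In
$(\RR^3,dz-p\,dq)$, let $\Lambda_t$ $(3<t<4)$ be the union of the four
Legendrian arcs
\[
p=cq,\quad z=cq^2/2,\quad |q|\le1\qquad(c=0,1,2,t).
\]
The cross-ratio of their tangent lines at the origin varies with $t$.

(ii) Isotropy cannot be omitted. In the three-torus with the form
$\cos z\,dx+\sin z\,dy$, consider the two-tori $\{z=t\}$. A locally
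bi-Lipschitz map for the Carnot--Carath\'eodory metric preserves rectifiable
curves, and hence the characteristic foliations of these tori. They are
linear foliations of varying slope, so they have uncountably many
topological types.
\end{example}

\section{Collapse maps and real nearby cycle sheaves}

In this section we let the parameter tend to a special value. Let
$\Lambda\subset V\times[0,b]$ be a compact subanalytic set. Assume that it
is the closure of its part over $(0,b]$ and that $\Lambda_t$ is isotropic
for $t>0$. We use the notation of Section \ref{sec-main} with $T=(0,b)$.
Then $T^\circ$ contains $(0,2\varepsilon)$ for small $\varepsilon>0$.

\begin{lemma}\label{lem-speed}
For sufficiently small $\varepsilon,\theta>0$, there is an admissible lift
of $\partial/\partial t$ over $(0,2\varepsilon)$ whose $V$-component
satisfies \eqref{eq-m} with $m(t)=Ct^{2\theta-1}$, where $C$ is independent
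of $t$.
\end{lemma}

\begin{proof}
For $(x,t)\in\Lambda^\circ$, consider the lifts of $\partial/\partial t$
which are tangent to the stratum at the corresponding point of $\Gamma$. Let
$\nu(x,t)$ be the least norm of their $V$-components. Since $\Lambda_t$ is
isotropic, $\alpha$ takes the same value $h(x,t)$ on all these
$V$-components. The functions
\[
m_1(t)=\sup_{x\in\Lambda_t}\nu(x,t),\qquad
m_2(t)=\sup_{x\ne y\in\Lambda_t}\frac{|h(x,t)-h(y,t)|}{\rho(x,y)},
\]
with values in $[0,\infty]$, are definable. We claim that $t\,m_i(t)\to0$ as
$t\to+0$. By monotonicity and definable choice, it suffices to check this
along definable arcs $x(t),y(t)\in\Lambda_t$.

For small $t$, the lift of such an arc to $\Gamma$ is analytic and lies in
one stratum. Hence $\nu(x(t),t)\le|x'(t)|$ and $h(x(t),t)=\alpha(x'(t))$.
The arcs are bounded, so their Puiseux expansions give $tx'(t)\to0$ and
$ty'(t)\to0$. This proves the claim for $m_1$.

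For $m_2$, put $A(t)=A(x(t),y(t))$. Then
\[
A'(t)=h(x(t),t)-h(y(t),t)+O\bigl(|x-y|(|x'|+|y'|)\bigr).
\]
If $A(t)$ has a non-zero limit, then $tA'(t)\to0$ while $\rho$ is bounded
below. Otherwise its Puiseux expansion gives
$|tA'(t)|\lesssim|A(t)|\le|A(t)|^{1/2}\rho$. In both cases $tA'(t)=o(\rho)$,
which proves the claim for $m_2$.

By Puiseux expansion again, $m_i(t)<t^{2\theta-1}$ for small $\theta>0$ and
all sufficiently small $t$. By Lemma \ref{lem-lift} (iii), near each point
there is an admissible lift with $|v|<t^{2\theta-1}$. Gluing by a partition
of unity preserves this bound. The second inequality of \eqref{eq-m} holds
because $\alpha(v)=h$.
\end{proof}

\begin{theorem}\label{thm-collapse}
There exist $\varepsilon,\theta>0$ and a continuous family of maps
$\varphi_t\colon V\to V$ $(0\le t\le\varepsilon)$, equal to the identity
outside a fixed compact set, with the following properties.
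\begin{enumerate}
\item[\rm(i)] We have $\varphi_\varepsilon=\id$. For $t>0$ the map
$\varphi_t$ is a Lipschitz contact equivalence
$(V,\Lambda_\varepsilon)\to(V,\Lambda_t)$.
\item[\rm(ii)] We have $|\varphi_t(x)-\varphi_0(x)|\le Ct^\theta$ for all
$x$ and $t$.
\item[\rm(iii)] The map $\varphi_0$ sends $\Lambda_\varepsilon$ onto
$\Lambda_0$ and restricts to a $C^\infty$ contactomorphism
$V\setminus\varphi_0^{-1}(\Lambda_0)\to V\setminus\Lambda_0$.
\end{enumerate}
\end{theorem}

\begin{proof}
Apply Propositions \ref{prop-key} and \ref{prop-ext} to the lift of Lemma
\ref{lem-speed}, with $r(t)=t^\theta$. The resulting field satisfies
$|Z(x,t)|\le Ct^{\theta-1}$ with $C$ independent of $t$. Let $\varphi_t$ be
its flow from time $\varepsilon$ to time $t$. Then (i) holds as in the proof
of Theorem \ref{thm-main}. Integrating the bound for $Z$, we obtain a
uniform limit $\varphi_0$ which satisfies (ii).

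Since $\Lambda$ is closed, $\varphi_0(\Lambda_\varepsilon)\subset\Lambda_0$.
Conversely, each point of $\Lambda_0$ is a limit of points
$\varphi_{t_i}(x_i)$ with $x_i\in\Lambda_\varepsilon$ and $t_i\to0$. By
compactness it lies in $\varphi_0(\Lambda_\varepsilon)$.

Let $O$ be a relatively compact open subset of $V\setminus\Lambda_0$. By
Proposition \ref{prop-ext} (ii) there is $t_0>0$ such that, for
$t\le t_0$, the set $O$ is disjoint from $\Lambda_t$ and $Z(\cdot,t)$
vanishes on $O$. For such $t$ the homeomorphism
$\varphi_t\circ\varphi_{t_0}^{-1}$ fixes $O$ pointwise, and hence preserves
the closed set $V\setminus O$. Letting $t\to0$, we find that
$\varphi_0^{-1}(O)=\varphi_{t_0}^{-1}(O)$ and that
$\varphi_0=\varphi_{t_0}$ on this set. This proves (iii).
\end{proof}

For $0<a<\varepsilon$ we call $\spe_a=\varphi_0\circ\varphi_a^{-1}$ a
\emph{collapse map}. Its inverse embeds $V\setminus\Lambda_0$ in
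$V\setminus\Lambda_a$ as an open contact submanifold. The set
$\spe_a^{-1}(\Lambda_0)$ may be strictly larger than $\Lambda_a$. This must
happen, for instance, when a Legendrian knot in $\HH^1$ shrinks to a point
under the dilations.

Now let $X$ be a real analytic manifold, and let $V$ be its unit cotangent
bundle for an analytic metric. Let $\ori$ be the pull-back to $V$ of the
orientation sheaf of $X$. Let $F$ be an $\RR$-constructible complex on
$X\times\RR$ with compact support, and set
\[
F_t=F|_{X\times\{t\}},\qquad
\psi^\RR(F)=\mathrm R\Gamma_{\{t>0\}}(F)|_{X\times\{0\}}.
\]
By \cite[Lemmas 4.5 and 4.6]{FKT26}, the relative characteristic cycle of
$F$ over small $t>0$ is supported in a conic set with isotropic fibers,
which is subanalytic up to $t=0$. Intersect this set with $V\times(0,b]$ for
small $b$, and let $\Lambda$ be the closure of the intersection. We denote
by $\CCyc^\infty$ the restriction of a characteristic cycle to $V$. It is a
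cycle of dimension $\dim X-1$ with coefficients in $\ori$. The homotopy
$\varphi_t$ identifies $\spe_a^{-1}\ori$ with $\ori$, so that $\spe_a$ acts
on such cycles.

\begin{corollary}\label{cor-CC}
For $0<a<\varepsilon$ we have
\[
\CCyc^\infty(\psi^\RR(F))=(\spe_a)_*\CCyc^\infty(F_a)
\quad\text{in } H_{\dim X-1}(\Lambda_0;\ori).
\]
\end{corollary}

\begin{proof}
Restricting the relative characteristic cycle to $V\times(0,\varepsilon)$,
we obtain a Borel--Moore cycle $C$ on the part of $\Lambda$ over
$(0,\varepsilon)$. We use the following results of \cite{FKT26}. The slices
of the relative cycle are the cycles $\CCyc(F_t)$ (Theorem 3.8), and their
limit is $\CCyc(\psi^\RR(F))$ (Theorem 4.7). Limits commute with restriction
(Lemma 2.4) and coincide with Borel--Moore boundaries (Proposition 2.6).
Hence the boundary of $C$ at $t=0$ is $\CCyc^\infty(\psi^\RR(F))$, and the
boundary of $C|_{\{t>a\}}$ at $t=a$ is $\CCyc^\infty(F_a)$.

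The map $(x,t)\mapsto(\varphi_t(x),t)$ from
$\Lambda_\varepsilon\times[0,\varepsilon)$ to the part of $\Lambda$ over
$[0,\varepsilon)$ is proper, and it is a homeomorphism over
$(0,\varepsilon)$. By the K\"unneth formula, $C$ corresponds to
$c\times(0,\varepsilon)$ for a class $c$ on $\Lambda_\varepsilon$. By the
naturality of the boundary map, the two boundaries above are
$(\varphi_0)_*c$ and $(\varphi_a)_*c$, up to a common sign.
\end{proof}

\section{Lagrangian families and their Hamiltonian trivializations}
\label{sec-symp}

In this section $(M,\omega)$ is a real analytic symplectic manifold, which
we embed in $\RR^N$. We define Hamiltonian vector fields by
$\iota_{Z_H}\omega=-dH$.

\begin{definition}
An \emph{exact subanalytic family} is a compact subanalytic set
$L\subset M\times\RR_t$ together with a continuous subanalytic function
$h\colon L\to\RR_\tau$ whose graph is isotropic for
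$\omega-d\tau\wedge dt$.
\end{definition}

For a smooth isotopy of Lagrangian submanifolds, the isotropy of such a
graph is the usual condition that the flux vanish. Unlike in the contact
case, bi-Lipschitz trivializations need not exist.

\begin{example}\label{ex-moduli}
For $3\le t\le4$, let $L_t\subset(\RR^2,dx\wedge dy)$ be the union of the
arcs $y=cx^2$ $(0\le x\le1)$ with $c=0,1,t$. This family is exact, with
$h=x^3/3$ on the last arc and $h=0$ on the others.

Suppose that an area preserving bi-Lipschitz homeomorphism maps $L_t$ onto
$L_{t'}$. It fixes the origin and maps the two thin regions between the arcs
to the two thin regions. The segment $\{x\}\times[0,tx^2]$ cuts off from
them the areas $x^3/3$ and $(t-1)x^3/3$. Its image lies within $O(x^2)$ of a
point with abscissa $x'\asymp x$. So the image cuts off the areas
$x'^3/3+O(x^4)$ and $(t'-1)x'^3/3+O(x^4)$. Letting $x\to0$, we obtain
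$t-1=(t'-1)^{\pm1}$, and hence $t=t'$.
\end{example}

Let $S\subset L$ be a definable submanifold. We say that $S$ satisfies
\emph{condition $(w_\omega)$} if, in a Darboux chart near each of its
points,
\begin{equation}\label{eq-w}
\bigl|(h(x,t)-h(y,t))\,e_0+\omega(e,x-y)\bigr|
\lesssim\bigl(|x-z|+|y-z|\bigr)\,|x-y|
\end{equation}
for all nearby $(z,t)\in S$ and $(x,t),(y,t)\in L$, and all unit vectors
$(e,e_0)\in T_{(z,t)}S$. A change of chart modifies the left hand side by at
most a constant times the right hand side. So the condition does not depend
on the chart. It is clearly inherited by submanifolds of $S$. The following
lemma will be proved in Appendix \ref{app-wing}.

\begin{lemma}\label{lem-wing}
Every definable submanifold of $L$ has a definable dense open subset which
satisfies condition $(w_\omega)$.
\end{lemma}

\begin{theorem}\label{thm-symp}
Let $(L,h)$ be an exact subanalytic family. Then there is a finite set
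$\Delta\subset\RR$ such that, for each component $I$ of
$\RR\setminus\Delta$, there is a function $H$ on $M\times I$ with the
following properties.
\begin{enumerate}
\item[\rm(i)] $H$ extends $h$, is smooth outside $L$, and is supported over
a compact subset of $M$. Each $H_t$ is of class $C^1$, and $H$ and $d_xH$
are continuous on $M\times I$.
\item[\rm(ii)] The field $Z_{H_t}$ has a unique flow $\varphi_{t,s}$
$(s,t\in I)$. Each $\varphi_{t,s}$ is a homeomorphism of $M$ which maps
$L_s$ onto $L_t$ and restricts to a $C^\infty$ symplectomorphism
$M\setminus L_s\to M\setminus L_t$.
\item[\rm(iii)] Each $\varphi_{t,s}$ is a uniform limit of Hamiltonian
diffeomorphisms.
\end{enumerate}
\end{theorem}

\begin{proof}
By Lemma \ref{lem-wing} and induction on the dimension, $L$ has a finite
partition into submanifolds satisfying $(w_\omega)$. Refine it by Lemma
\ref{lem-lift}, with $\Gamma=L$, $J=0$ and $T=\RR$, and put
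$\Delta=\RR\setminus T^\circ$. The new strata still satisfy $(w_\omega)$.
Let $v+\partial/\partial t$ be an admissible lift of $\partial/\partial t$
over $I$.

In a Darboux chart, apply Lemma \ref{lem-W} with $\GG=\RR^{2n}$, $\mu=1$ and
\[
P_{y,t}(x)=h(y,t)-\omega(v(y,t),x-y).
\]
Extend the resulting function $H$ by $h$ on $L$. We work near a point of a
stratum $S$, take $(z,t)\in S$, and omit $t$ from the notation. Apply
\eqref{eq-w} to the bounded vector $(v(z),1)$. Since $v$ is locally
Lipschitz, for $y,y'\in L_t$ we obtain
\begin{equation}\label{eq-jets}
\begin{aligned}
|(P_{y'}-P_y)(y')|&\lesssim\bigl(|y-z|+|y'-z|\bigr)|y-y'|,\\
|\nabla P_{y'}-\nabla P_y|&\lesssim|y-y'|.
\end{aligned}
\end{equation}
Let $x\notin L_t$, and let $y\in L_t$ be a point nearest to $x$. Since
$\delta\le|x-z|$, the estimates \eqref{eq-W} and \eqref{eq-jets} give
$\|H_t-P_y\|_{x,\delta/2}\lesssim|x-z|\,\delta$. Combining this with
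\eqref{eq-jets} for the pair $y,z$, we find
\begin{equation}\label{eq-rugose}
|H_t(x)-P_z(x)|\lesssim|x-z|^2,\qquad
|\nabla H_t(x)-\nabla P_z|\lesssim|x-z|.
\end{equation}
The first inequality holds also for $x\in L_t$, by \eqref{eq-jets}. It shows
that $H_t$ is differentiable at every point $z\in L_t$, with gradient
$\nabla P_z$. So the second inequality holds for $x\in L_t$ too. The
constants are locally uniform along $S$, and $S$ is submersive over $I$.
Therefore $H$ and $d_xH$ are continuous.

We glue these local functions by a partition of unity on $M$, and multiply
by a smooth cut-off function equal to $1$ near $L$. This does not change the
$1$-jets along $L$. We obtain a function satisfying (i), with $Z_{H_t}=v$ on
$L_t$. By \eqref{eq-rugose} we have
\[
|Z_{H_t}(x)-Z_{H_t}(z)|\lesssim|x-z|
\]
for $(z,t)\in S$, locally uniformly along each stratum $S$. This is a
rugosity condition in the sense of Verdier \cite{Ver76}. By Gronwall's
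lemma, an integral curve through a point of $S$ coincides locally with the
trajectory of $v$ in $S$. Outside $L$ the field is smooth. So all integral
curves are unique, the flow is continuous, and it preserves $L$ and its
complement. This proves (ii).

Finally, approximate $H$ by smooth compactly supported Hamiltonians $H^i$
such that $d_xH^i\to d_xH$ uniformly over compact subsets of $I$. By the
Arzel\`a--Ascoli theorem and the uniqueness just proved, their flows
converge uniformly to $\varphi_{t,s}$. This proves (iii).
\end{proof}

\appendix

\section{Proof of Lemma \ref{lem-W}}\label{app-W}

Since $E\to T$ is open, $\delta$ is upper semicontinuous. Hence $W$ is open.
For each $r\in2^{\mathbb Z}$, choose a maximal $r$-separated subset of
$\GG$. Let $\mathcal B$ be the set of pairs $B=(c,r)$ such that $c$ belongs
to this subset and $B(c,20r)\subset U$. Since $E$ is closed, the function
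$\min(\delta(c,t),15r)$ is continuous in $t$. So we can choose a smooth
function $\eta_B\colon T\to[0,1]$ such that
\[
\eta_B=1\ \text{ on }\{4r\le\delta(c,t)\le11r\},\qquad
\supp\eta_B\subset\{3r<\delta(c,t)<12r\}.
\]
Fix a smooth function $\beta\colon\GG\to[0,1]$ which equals $1$ on the
closed unit ball and is supported in $B(0,2)$. Put
$\beta_B(x,t)=\beta(\sigma_{c,r}^{-1}(x))\,\eta_B(t)$. If
$\beta_B(x,t)\ne0$, then $r<\delta(x,t)<14r$. Hence $\sum\beta_B$ is locally
finite on $(U\times T)\setminus E$.

Let $(x,t)\in W\setminus E$, put $\delta=\delta(x,t)$, and let
$x'\in B(x,\delta/2)$. Choose $r$ with $5r\le\delta(x',t)<10r$, and then $c$
with $d(c,x')\le r$. We have $B(c,20r)\subset B(x,7\delta)\subset U$ and
$\beta_{(c,r)}(x',t)=1$. Thus $\sum\beta_B(\cdot,t)\ge1$ on $B(x,\delta/2)$.
Moreover, the terms which do not vanish identically on this ball satisfy
\begin{equation}\label{eq-balls}
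\delta/28<r<3\delta/2,\qquad d(x,c)<7\delta/2.
\end{equation}
Their number is bounded in terms of $n$. Hence the functions
$\psi_B=\beta_B/\sum\beta_{B'}$ satisfy
$\|\psi_B(\cdot,t)\|_{x,\delta/2}\le C$.

Next fix $B=(c,r)$. For $t_0\in\supp\eta_B$, choose
$y_0\in E_{t_0}\cap B(c,12r)$. The points $(y',t)\in E$ such that
\[
y'\in B(c,12r),\qquad \|P_{y',t}-P_{y_0,t_0}\|_{c,r}<\mu(t)r^2
\]
form an open subset of $E$. Its projection to $T$ is a neighborhood of
$t_0$. Glue the functions $P_{y_0,t_0}$ by a partition of unity subordinate
to these neighborhoods. We obtain affine functions $P_{B,t}$ which are
smooth in $t$ near $\supp\eta_B$. In the norm $\|\cdot\|_{c,r}$, each
$P_{B,t}$ lies within $\mu(t)r^2$ of the convex hull of the functions
$P_{y',t}$ with $y'\in E_t\cap B(c,12r)$.

We set $H=\sum\psi_BP_{B,t}$ on the open set where $\sum\beta_B>0$. Then
\[
H_t-P_{y,t}=\sum_B\psi_B\,(P_{B,t}-P_{y,t}).
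\]
By \eqref{eq-balls}, all the points $y'$ involved on $B(x,\delta/2)$ lie in
$B(x,22\delta)$, and the norms $\|\cdot\|_{c,r}$ and $\|\cdot\|_{x,\delta}$
are uniformly equivalent on affine functions. This gives \eqref{eq-W}. \qed

\section{Proof of Lemma \ref{lem-wing}}\label{app-wing}

We may assume that the submanifold $S$ lies over a compact subset of an
analytic Darboux chart. For $s=(z,t)\in S$ and $x\ne y$ in $L_t$, let
$q(s,x,y)$ be the quotient of the left hand side of \eqref{eq-w} by the
right hand side, maximized over the unit vectors $(e,e_0)$. For small $r>0$,
let $q(s,r)\in[0,\infty]$ be the supremum of $q(s,x,y)$ over the pairs with
$|x-z|+|y-z|=r$. These functions are definable.

On the set of those $s$ for which $q(s,r)$ stays bounded as $r\to0$, we can
choose a definable function $\epsilon(s)>0$ such that
$q(s,r)\le1/\epsilon(s)$ for $r\le\epsilon(s)$. A definable function is
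continuous on a dense open set. So it suffices to show that the set of those
$s$ for which $q(s,r)\to\infty$ has empty interior in $S$.

Assume the contrary. By definable choice there are points
$x(s,r),y(s,r)\in L_t$, defined for $s$ in an open subset of $S$ and small
$r>0$, such that $|x-z|+|y-z|=r$ and $q(s,x,y)\to\infty$ as $r\to0$.
Paw\l ucki's Puiseux theorem with parameters \cite{Paw84} states that, near
a generic $s$ and $r=0$, a bounded subanalytic function of $(s,r)$ is
analytic in $(s,r^{1/p})$ for some integer $p>0$. We apply it to $x$, $y$,
$h(x,t)$ and $h(y,t)$.

Put $u=x-y$ and $m=(x+y)/2$, and let $\partial_s$ be any coordinate vector
field on $S$. After shrinking the open set, the leading term of $u$ is
$u_0(s)r^k$ with $u_0(s)\ne0$. The expansion of $m-z$ contains only
exponents $\ge1$. Hence
\[
|u|\asymp r^k,\qquad \partial_su=O(r^k),\qquad
\partial_sm=\partial_sz+O(r),
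\]
and $\partial_rm$ and $\partial_s\partial_rm$ are bounded. In the variables
$(s,r)$, consider the $1$-form
\[
\lambda=\omega(u,dm)-\bigl(h(x,t)-h(y,t)\bigr)\,dt.
\]
Its differential is the difference of the pull-backs of
$\omega-d\tau\wedge dt$ by the maps $(x,t,h(x,t))$ and $(y,t,h(y,t))$. Both
maps take values in the isotropic graph of $h$, so $\lambda$ is closed. As
$t$ does not depend on $r$, we obtain
\[
\partial_r\bigl(\lambda(\partial_s)\bigr)
=\partial_s\bigl(\lambda(\partial_r)\bigr)
=\partial_s\bigl(\omega(u,\partial_rm)\bigr)=O(r^k).
\]
Since $h$ is continuous, $\lambda(\partial_s)\to0$ as $r\to0$. Integrating in
$r$, we get $\lambda(\partial_s)=O(r^{k+1})$. Therefore
\[
\bigl(h(x,t)-h(y,t)\bigr)\,\partial_st+\omega(\partial_sz,u)=O(r|u|).
\]
The vectors $(\partial_sz,\partial_st)$ span the tangent space of $S$. So
$q(s,x,y)$ is bounded as $r\to0$, which is a contradiction. \qed

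\end{document}
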